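\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{Trapping of water waves by a rough body in a canal:\\ a proof without asymptotic analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear water waves are considered in an infinite symmetric canal containing a body whose rough upper surface lies at a depth of order $\varepsilon$. Cardone, Durante and Nazarov proved that, for small $\varepsilon$, any interval $(0,d)$ contains any prescribed number of eigenvalues with exponentially decaying eigenfunctions. A short proof of this theorem is given. Trial functions independent of the depth replace the homogenization of the thin layer above the body. The Poincar\'e and trace inequalities on the cross-section then give both the existence and the decay of the modes. The admissible range of $\varepsilon$ is explicit, the roughness need not be periodic, and the argument extends to bodies which pierce the free surface.
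\end{abstract}

\section{Introduction}

\subsection{Formulation of the problem.}

We work in the setting of \cite{CDN} and write $x=(x_1,x')=(y,z)$, where $x'=(x_2,x_3)$, $y=(x_1,x_2)$ and $z=x_3$. The cross-section $\Gamma\subset\{x':x_3<0\}$ is a bounded Lipschitz domain with the upper side $\gamma_0=\{x':|x_2|<l,\ x_3=0\}$. The canal $\Pi=\mathbb{R}\times\Gamma$ has the free surface $\Lambda=\mathbb{R}\times\gamma_0$ and contains a bounded submerged body $\Theta(\varepsilon)$. Water fills the Lipschitz domain $\Pi(\varepsilon)=\Pi\setminus\overline{\Theta(\varepsilon)}$.

Above the body there is a thin plate of water $\Omega_\varepsilon\subset\Pi(\varepsilon)$. In \cite{CDN} it is assembled from translates of a cell $\varepsilon\Sigma$, where $\sigma\times(-h,0)\subset\Sigma\subset\sigma\times(-H,0)$ for a rectangle $\sigma$ and numbers $0<h\le H$. The upper base of the plate is $\omega\times\{0\}\subset\Lambda$, with a fixed rectangle $\omega=\{y:|y_i|<A_i/2,\ i=1,2\}$. Its rough lower base lies on $\partial\Theta(\varepsilon)$, so the plate meets the rest of the water only along its lateral side. Of this description we retain just the inclusions
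\begin{equation}
\omega\times(-\varepsilon h,0)\subset\Omega_\varepsilon\subset\omega\times(-\varepsilon H,0),
\qquad
\partial\Omega_\varepsilon\cap\Pi(\varepsilon)\subset\partial\omega\times\mathbb{R}.
\label{plate}
\end{equation}
We also keep the symmetry assumption of \cite{CDN}:
\begin{equation}
(x_1,x_2,x_3)\in\Pi(\varepsilon)\iff(x_1,-x_2,x_3)\in\Pi(\varepsilon).
\label{sym}
\end{equation}
Since the body is bounded, $\Gamma$ is then symmetric too. The words \emph{odd} and \emph{even} always refer to $x_2$. All functions are real, and $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ denote the inner product and the norm in $L^2(D)$.

The velocity potential $\Phi$ satisfies
\begin{equation}
\Delta\Phi=0\ \text{ in }\Pi(\varepsilon),\qquad
\partial_z\Phi=\lambda\Phi\ \text{ on }\Lambda,\qquad
\partial_n\Phi=0\ \text{ on }\partial\Pi(\varepsilon)\setminus\overline{\Lambda}.
\label{problem}
\end{equation}
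As in \cite{CDN}, an eigenfunction of (\ref{problem}) is a non-zero $\Phi\in H^1(\Pi(\varepsilon))$ such that
\begin{equation}
(\nabla\Phi,\nabla\Psi)_{\Pi(\varepsilon)}=\lambda(\Phi,\Psi)_\Lambda
\qquad\text{for all }\Psi\in H^1(\Pi(\varepsilon)),
\label{weak}
\end{equation}
and eigenvalues are counted with multiplicity.

\subsection{Earlier work and the method.}

Nazarov \cite{Na08} found families of bodies with arbitrarily many trapped modes in an arbitrarily short interval $(0,d)$; see also \cite{Na12} for a body with a thin groove. Cardone, Durante and Nazarov \cite{CDN} passed from a flat upper surface to a rough one. Their proof homogenizes an auxiliary Steklov problem in $\Omega_\varepsilon$, which requires cell correctors, estimates at the corners of $\omega$ and a calculation of discrepancies. It then locates the continuous spectrum by means of model problems, Weyl sequences and solvability in weighted spaces, and ends with the max-min principle.

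The theorem, however, needs only an upper bound for Rayleigh quotients, and roughness does no harm to such a bound: removing water from the plate can only decrease the Dirichlet integral of a given function. The exact threshold of the continuous spectrum is not needed either, because $d$ may be taken small. These two observations reduce the proof to the following known devices.

\begin{itemize}
\item Restriction to odd functions, as in Evans, Levitin and Vassiliev \cite{ELV}.
\item Trial functions supported in a thin part of the domain. Girouard and Polterovich use them to show that a thin passage makes the Steklov eigenvalues of a bounded domain collapse; see \cite[\S 2.2]{GP10} and \cite[\S 4.1]{GP17}.
\item The trace operator of Nazarov \cite{Na08,Na09}, also used in \cite{CDN}. We count the dimension of one of its spectral subspaces by the standard argument behind Glazman's lemma and Weyl's theorem (cf.\ \cite{BS}).
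\item A truncated exponential weight in the energy identity, in the manner of Agmon \cite{Ag}.
\end{itemize}

\subsection{Description of the result.}

The following is Theorem 1 of \cite{CDN}, with the addition that the decay rate is independent of $\varepsilon$, $d$, $N$ and the body.

\begin{theorem}\label{main}
Assume (\ref{plate}) and (\ref{sym}). For every $d>0$ and $N\in\mathbb{N}$ there is $\varepsilon(d,N)>0$ such that, whenever $0<\varepsilon<\varepsilon(d,N)$, problem (\ref{problem}) has $N$ linearly independent eigenfunctions with eigenvalues in $(0,d)$. Each of them satisfies
\begin{equation}
\int_{\Pi(\varepsilon)}e^{\delta|x_1|}\left(|\nabla\Phi|^2+\Phi^2\right)dx
+\int_\Lambda e^{\delta|x_1|}\,\Phi^2\,dy<\infty,
\label{decay}
\end{equation}
where $\delta>0$ depends only on $\Gamma$.
\end{theorem}

Condition (\ref{decay}) is exponential decay in the sense of \cite{CDN}, namely membership in the weighted space denoted there by $\mathcal{W}_{\delta/2}$. The proof occupies Sections \ref{thin} and \ref{spectrum}. It quotes two textbook results, for which see \cite{Ne} and \cite{BS} respectively.

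\begin{itemize}
\item[(P)] If $D$ is a bounded Lipschitz domain, then the trace map $H^1(D)\to L^2(\partial D)$ is compact, and $\|u\|_D\le c_D\|\nabla u\|_D$ for all $u\in H^1(D)$ of mean zero.
\item[(S)] If $T$ is a bounded self-adjoint operator in a Hilbert space and $m\in\mathbb{R}$, then there is a closed $T$-invariant subspace $\mathcal{F}$ such that $\langle Tu,u\rangle>m\langle u,u\rangle$ on $\mathcal{F}\setminus\{0\}$ and $\langle Tu,u\rangle\le m\langle u,u\rangle$ on $\mathcal{F}^\perp$. It is the spectral subspace of the interval $(m,\infty)$.
\end{itemize}

\section{Trial functions in the thin domain}\label{thin}

Let $\mathcal{H}^0$ be the closed subspace of odd functions in $H^1(\Pi(\varepsilon))$, and let $\omega^+=\{y\in\omega:y_2>0\}$. Fix any $N$-dimensional subspace $W_N\subset C_c^\infty(\omega^+)$, independent of $\varepsilon$, and put
\[
C_N=\max\left\{\|\nabla_y w\|_\omega^2:\ w\in W_N,\ \|w\|_\omega=1\right\}.
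\]

\begin{lemma}\label{trial}
There is an $N$-dimensional subspace $\mathcal{E}\subset\mathcal{H}^0$ such that
\begin{equation}
\|\nabla\Psi\|_{\Pi(\varepsilon)}^2\le\varepsilon HC_N\|\Psi\|_\Lambda^2,\qquad\Psi\in\mathcal{E}.
\label{rayleigh}
\end{equation}
\end{lemma}

\textbf{Proof.} For $w\in W_N$, let $\Psi_w$ be the odd function on $\Pi(\varepsilon)$ which, for $x_2\ge0$, equals $w(y)$ in $\Omega_\varepsilon$ and zero outside $\Omega_\varepsilon$. As $w$ vanishes near $\partial\omega^+$, the last inclusion in (\ref{plate}) shows that $\Psi_w$ is smooth in $\Pi(\varepsilon)$. It has bounded support and is bounded together with its gradient, so $\Psi_w\in\mathcal{H}^0$. The other two inclusions in (\ref{plate}) give
\begin{equation}
\|\nabla\Psi_w\|_{\Pi(\varepsilon)}^2\le2\varepsilon H\|\nabla_y w\|_\omega^2,
\qquad
\|\Psi_w\|_\Lambda^2\ge2\|w\|_\omega^2.
\label{two}
\end{equation}
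Take $\mathcal{E}=\{\Psi_w:w\in W_N\}$. $\blacksquare$

\section{Spectrum of the problem in the canal}\label{spectrum}

\subsection{The operator formulation.}

An odd function on a symmetric bounded domain has mean zero. Hence (P) provides a number $\delta=\delta(\Gamma)>0$ such that
\begin{equation}
4\delta\|\varphi\|_\Gamma\le\|\nabla_{x'}\varphi\|_\Gamma,
\qquad
4\delta\|\varphi\|_{\gamma_0}^2\le\|\nabla_{x'}\varphi\|_\Gamma^2
\qquad\text{for odd }\varphi\in H^1(\Gamma).
\label{section}
\end{equation}
This is the $\delta$ of Theorem \ref{main}.

Fix $\varepsilon$, and choose $L$ with $\overline{\Theta(\varepsilon)}\subset\{x:|x_1|<L\}$. Let $\Pi_L$ and $\Lambda_L$ be the parts of $\Pi(\varepsilon)$ and $\Lambda$ where $|x_1|<L$. Only two straight half-cylinders have been cut off, so $\Pi_L$ is a bounded symmetric Lipschitz domain. Apply (P) in $\Pi_L$, and (\ref{section}) on almost every cross-section with $|x_1|>L$. This gives $\|\Phi\|_{\Pi(\varepsilon)}\le c\|\nabla\Phi\|_{\Pi(\varepsilon)}$ on $\mathcal{H}^0$, where the dependence of $c$ on $\varepsilon$ is immaterial. Thus $\mathcal{H}^0$ is a Hilbert space with the inner product
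\[
\langle\Phi,\Psi\rangle=(\nabla\Phi,\nabla\Psi)_{\Pi(\varepsilon)}.
\]
By (P), the trace map $\mathcal{H}^0\to L^2(\Lambda_L)$ is compact. Integrating the second inequality in (\ref{section}) over $|x_1|>L$, we get
\begin{equation}
\|\Phi\|_\Lambda^2\le\|\Phi\|_{\Lambda_L}^2+\frac{1}{4\delta}\langle\Phi,\Phi\rangle,\qquad\Phi\in\mathcal{H}^0.
\label{split}
\end{equation}
In particular, the identity $\langle T\Phi,\Psi\rangle=(\Phi,\Psi)_\Lambda$ defines a bounded self-adjoint operator $T$ in $\mathcal{H}^0$.

An eigenvector $\Phi$ of $T$ with an eigenvalue $\mu>0$ is an eigenfunction of (\ref{problem}) with $\lambda=1/\mu$. Indeed, (\ref{weak}) holds for odd $\Psi$ by the definition of $T$, and both of its sides vanish for even $\Psi$.

\subsection{Decay at infinity.}

\begin{lemma}\label{agmon}
Every odd eigenfunction $\Phi$ of (\ref{problem}) with $0<\lambda\le\delta$ satisfies (\ref{decay}).
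\end{lemma}

\textbf{Proof.} For $|t|>L$ and $n\in\mathbb{N}$, set
\[
E(t)=\int_\Gamma|\nabla\Phi(t,x')|^2dx',\qquad
\rho(t)=\min\left\{e^{\delta(|t|-L)}-1,\ n\right\},
\]
and let $\rho(t)=0$ for $|t|\le L$. The function $\rho$ is bounded and Lipschitz, and $|\rho'|\le\delta(\rho+1)$. Insert $\Psi=\rho(x_1)\Phi$ into (\ref{weak}). With all integrals taken over $|x_1|>L$, the Schwarz inequality and (\ref{section}) yield
\[
\int\rho E\,dx_1
=\lambda\int\rho\,\|\Phi\|_{\gamma_0}^2\,dx_1-\int\rho'\,(\Phi,\partial_{x_1}\Phi)_\Gamma\,dx_1
\le\frac14\int\rho E\,dx_1+\frac14\int(\rho+1)E\,dx_1.
\]
All terms are finite, so $\int\rho E\,dx_1\le\frac12\int E\,dx_1$. Letting $n\to\infty$, we obtain $\int e^{\delta|x_1|}E\,dx_1<\infty$ by monotone convergence. By (\ref{section}), $\|\Phi\|_\Gamma^2$ and $\|\Phi\|_{\gamma_0}^2$ are bounded by constant multiples of $E$, and (\ref{decay}) follows. $\blacksquare$

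\subsection{The point spectrum: proof of Theorem \ref{main}.}

Replacing $d$ by $\min\{d,\delta\}$, we may assume that $d\le\delta$. Let
\[
0<\varepsilon<\varepsilon(d,N):=\frac{d}{HC_N},
\]
and let $\mathcal{F}$ be the subspace given by (S) for the operator $T$ and $m=1/d$.

For $\Phi\in\mathcal{F}$ we have $\|\Phi\|_\Lambda^2=\langle T\Phi,\Phi\rangle\ge d^{-1}\langle\Phi,\Phi\rangle$, so (\ref{split}) gives
\[
\|\Phi\|_{\Lambda_L}^2\ge\frac{3}{4d}\langle\Phi,\Phi\rangle.
\]
A compact map is thus bounded from below on $\mathcal{F}$, and therefore $\dim\mathcal{F}<\infty$.

By Lemma \ref{trial}, every non-zero $\Psi\in\mathcal{E}$ satisfies $\langle T\Psi,\Psi\rangle>d^{-1}\langle\Psi,\Psi\rangle$, and so does not belong to $\mathcal{F}^\perp$. The orthogonal projection onto $\mathcal{F}$ is thus injective on $\mathcal{E}$, and therefore $\dim\mathcal{F}\ge N$.

Consequently, $T|_{\mathcal{F}}$ is a symmetric operator in a space of finite dimension at least $N$. It has $N$ linearly independent eigenvectors, and their eigenvalues $\mu$ exceed $1/d$. They are odd eigenfunctions of (\ref{problem}) with $\lambda=1/\mu\in(0,d)$, and Lemma \ref{agmon} applies to each of them. $\blacksquare$

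\section{Concluding remarks}

None of the following remarks is used in the proof above.

\medskip
\emph{The number of trapped modes.} Let $\nu_1\le\nu_2\le\dots$ be the Dirichlet eigenvalues of the Laplacian in $\omega^+$, that is, the numbers $\pi^2(j^2A_1^{-2}+4k^2A_2^{-2})$ with $j,k\in\mathbb{N}$. Approximating the first $N$ eigenfunctions in $H^1(\omega^+)$ by functions in $C_c^\infty(\omega^+)$, we can make $C_N$ arbitrarily close to $\nu_N$. Hence Theorem \ref{main} holds with
\[
\varepsilon(d,N)=\frac{\min\{d,\delta\}}{H\nu_N}.
\]
Counting lattice points in a quarter of an ellipse then shows that, for fixed $d\le\delta$, the interval $(0,d)$ contains at least $(1+o(1))A_1A_2d/(8\pi H\varepsilon)$ eigenvalues as $\varepsilon\to0$. These bounds ignore the shape of the cell. The asymptotics of the auxiliary problem in $\Omega_\varepsilon$, which reflect that shape, are a separate result of \cite{CDN} and are not recovered here.

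\medskip
\emph{Surface-piercing bodies.} It is predicted in \cite[\S 4]{CDN} that the theorem survives when the knobs rise through the water surface. This is indeed so. Let $\Pi(\varepsilon)$ still be a symmetric Lipschitz domain, now with the symmetric free surface $\Lambda(\varepsilon)=\Lambda\setminus\overline{\Theta(\varepsilon)}$. In place of the first inclusion in (\ref{plate}), assume that the upper base $\omega_\varepsilon\times\{0\}\subset\Lambda(\varepsilon)$ of the perforated plate occupies a fixed fraction $p>0$ of each translate of $\varepsilon\sigma$ in the tiling of $\omega$. By uniform continuity, $(w,v)_{\omega_\varepsilon}\to p(w,v)_\omega$ for $w,v\in W_N$. Since $W_N$ is finite-dimensional, for small $\varepsilon$ we have
\[
\|\Psi_w\|_{\Lambda(\varepsilon)}^2\ge2\|w\|_{\omega_\varepsilon}^2\ge p\|w\|_\omega^2\qquad\text{for all }w\in W_N.
\]
The first inequality in (\ref{two}) is unchanged, so (\ref{rayleigh}) holds with $2C_N/p$ in place of $C_N$. Section \ref{spectrum} then applies word for word, with $\Lambda(\varepsilon)$ in place of $\Lambda$.

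\medskip
\emph{The eigenvalues are embedded.} For completeness we recall the usual reason (cf.\ \cite[\S 3.3]{CDN}). For $\lambda>0$, the form $\|\nabla_{x'}\varphi\|_\Gamma^2-\lambda\|\varphi\|_{\gamma_0}^2$ on $H^1(\Gamma)$ is negative on non-zero constants. Its lowest eigenvalue in $L^2(\Gamma)$ is therefore $-k^2<0$; let $\varphi$ be a corresponding eigenfunction. Take a non-zero $\chi\in C_c^\infty(1,2)$, and for $n>L$ put
\[
f_n(t)=n^{-1/2}\chi(t/n)\cos kt,\qquad U_n(x)=f_n(x_1)\varphi(x').
\]
The $H^1$-norms of the $U_n$ are bounded above and away from zero, their supports escape to infinity, and
\[
(\nabla U_n,\nabla\Psi)_{\Pi(\varepsilon)}-\lambda(U_n,\Psi)_\Lambda
=-\left((f_n''+k^2f_n)\varphi,\Psi\right)_{\Pi(\varepsilon)}
=O(n^{-1})\|\Psi\|_{\Pi(\varepsilon)}.
\]
Thus $(U_n)$ is a singular Weyl sequence, and every $\lambda>0$ belongs to the essential spectrum of problem (\ref{problem}).

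\end{document}
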